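\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Incremental and Dynamic Retrieval\\ Against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retrieval data structure stores a $v$-bit value for each of $n$ keys from a universe of size $U$, and saves space by leaving out the keys. Its optimal redundancy is known when the operations are fixed in advance. We determine it, up to constant factors and for polynomial universes, when the operations may depend on earlier answers. If deletions are allowed, the asymptotic savings disappear: a black-box attack of polynomial length forces $\frac14 n\log(U/n)-O(n)$ redundant bits, even against a data structure with a secret random oracle. A deterministic data structure matches this within a factor of two. If only insertions, updates and queries are allowed, adaptivity is asymptotically free: given one-way functions, the optimal non-adaptive redundancy, which lies between $\Theta(n)$ and $\Theta(n\log\log n)$, is achievable against every polynomial-time adversary. Between these extremes, withstanding $d$ deletions costs $\Theta(n\log(d/n))$ bits for $n\log n\le d\le U$.
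\end{abstract}

\section{Introduction}

Let $S\subseteq[U]$ be a set of at most $n$ keys, each carrying a $v$-bit value $f(x)$. A \emph{retrieval data structure} must satisfy
\[
\texttt{Query}(x)=f(x)\qquad\text{for every }x\in S.
\]
A query on $x\notin S$ is permitted and may return anything. This freedom makes it possible to avoid the $\Theta(n\log(U/n))$ bits that a dictionary spends on $S$. Our main interest is the case $U=n^{1+\Theta(1)}$, where those bits number $\Theta(n\log n)$.

The stored function can be changed by three operations:
\begin{enumerate}
\item \texttt{Update}$(x,y)$ sets $f(x)=y$, for a key $x\in S$.
\item \texttt{Insert}$(x,y)$ adds a key $x\notin S$ with value $y$, provided that $|S|<n$.
\item \texttt{Delete}$(x)$ removes a key $x\in S$.
\end{enumerate}
A data structure that supports none of these is \emph{static}. One that supports the first is \emph{value-dynamic}, one that supports the first two is \emph{incremental}, and one that supports all three is \emph{dynamic}. The space used beyond $nv$ bits is the \emph{redundancy}.

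All four settings have been studied extensively. Static retrieval needs only $o(n)$ redundant bits \cite{DP08,Por09}, while value-dynamic retrieval needs $\Theta(n)$ \cite{HT01,KW24,HKLZ26}. Building on \cite{CKRT04,MPP05,DMPP06}, Kuszmaul, Putterman, Xu, Zhou and Zhou \cite{KPXZZ25} settled the other two settings. For $n^3\le U\le\poly(n)$, the optimal redundancy is $\Theta(n\log\log n)$ in the dynamic setting, and
\begin{equation}\label{eq:oblivious}
\Theta\left(n+n\log\max\left\{1,\frac{\log n}{v}\right\}\right)
\end{equation}
in the incremental setting.

These last two upper bounds assume that the operations are independent of the hash functions. Each key is replaced by a short fingerprint, and the few keys whose fingerprints collide are stored in full. But a user who queries a non-key and receives a stored value has learned something about the fingerprints. If later insertions depend on such answers, collisions need no longer be rare.

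For Bloom filters, the corresponding problem has a cryptographic solution \cite{NY19}. It is natural to expect the same for retrieval, especially since a retrieval data structure can answer queries on non-keys as misleadingly as it likes. We show that this expectation is right in the incremental setting and wrong in the dynamic one.

\begin{definition}\label{def:model}
A data structure keeps $M$ bits of memory between operations, and any operation may rewrite them. It also has free access to a secret random oracle. An \emph{adversary} issues legal operations, choosing each after seeing the answers to its earlier queries. It \emph{defeats} the data structure if a query on a current key is answered incorrectly, or if the data structure runs out of memory. The data structure is \emph{robust} against a class of adversaries if each of them defeats it with probability at most $1/2$.
\end{definition}

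Logarithms are in base two, and $n$ is sufficiently large throughout.

\paragraph{Our results.}
Our first theorem says that, without deletions, the bound \eqref{eq:oblivious} survives adaptivity.

\begin{theorem}\label{thm:incremental}
For $U=\poly(n)$ and every $v\ge1$, there is an incremental retrieval data structure with redundancy $O(n+n\log\max\{1,(\log n)/v\})$ that any adversary, however many queries and updates it makes, defeats with probability at most $2^{-\Omega(n/\log n)}$.

If one-way functions exist and $v\le\poly(n)$, the same redundancy is achievable without an oracle, with negligible probability of defeat by any polynomial-time adversary.
\end{theorem}

This data structure never gives a wrong answer, and can fail only by exceeding its space bound. Among always-correct data structures, its redundancy is optimal for $U\ge n^3$ by \cite{KPXZZ25}.

Our main result is that nothing similar is possible once keys can be deleted.

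\begin{theorem}\label{thm:dynamic}
Let $16n\le U\le2^n$ and $v\ge1$.
\begin{enumerate}
\item[(a)] There are an absolute constant $C$ and an adversary making $O(U^{3/2}n^{-1/2}\log U)$ operations that defeats, with probability at least $1-2^{-n}$, every dynamic retrieval data structure of size
\[
M\le nv+\tfrac14\,n\log(U/n)-Cn.
\]
\item[(b)] There is a deterministic dynamic retrieval data structure of size $nv+\frac12 n\log(U/n)+O(n)$.
\end{enumerate}
\end{theorem}

Thus robust dynamic retrieval must pay a constant fraction of the cost of storing the keys. Randomness, secrecy and cryptography together can save at most a factor of about two in the redundancy. The adversary is efficient, never sees the memory, and knows nothing about how the data structure works.

Without adaptivity, the incremental and dynamic settings differ by at most a factor of $O(\log\log n)$, and only when the values are large. With adaptivity, they differ exponentially even for one-bit values: the cost per key is $\Theta(\log\log n)$ in one and $\Theta(\log n)$ in the other. Our last theorem describes how the cost rises as more deletions are allowed.

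\begin{theorem}\label{thm:tradeoff}
Let $U=n^{1+\Theta(1)}$, $v\ge1$ and $d\ge n\log n$. The optimal redundancy of a dynamic retrieval data structure that is robust against all adversaries making at most $d$ deletions is
\[
\Theta\left(n\log\frac{\min\{d,U\}}{n}\right).
\]
The same holds if $d$ bounds the total number of operations.
\end{theorem}

All of these results concern space. Our data structures run in polynomial time, and we do not optimize this. Queries on non-keys are essential to the lower bounds, since an adversary that queries only keys already knows the correct answers.

\paragraph{Closest earlier work.}
The lower bounds of \cite{MPP05,KPXZZ25} ask a data structure to separate two sets by a single value bit. They observe that the elements which could plausibly belong to the first set are expensive to insert into the second. Our attack starts from the same observation. A non-adaptive input meets these elements only by chance, and the new step is to find them from the outside. Our upper bounds use fingerprints with an explicit collision set, as in \cite{DMPP06,KPXZZ25}. The idea of storing longer fingerprints in the space reserved for future values is due to \cite{KPXZZ25}.

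Naor and Yogev \cite{NY19} study filters against an adversary that must produce a false positive it has never queried. Our adversary may insert elements that it has tested many times, so pseudorandom hashing alone is not enough. Bender et al.\ \cite{BFG18} study filters under repeated queries, and show that a small filter needs remote state to keep its error rate low. Separations between oblivious and adaptive inputs, and the role of a random oracle, have also been studied for streaming algorithms \cite{Sto23,CS24}. We are not aware of earlier bounds for incremental or dynamic retrieval against adaptive adversaries.

\section{Upper Bounds for Robust Retrieval}\label{sec:upper}

\paragraph{Technical overview.}
We collect new keys in a small explicit buffer. When the buffer fills, we \emph{seal} it, replacing its keys by fingerprints under a fresh hash function. A query is answered by the oldest batch whose fingerprints it matches. This is correct as long as every new key that matches an older batch is stored explicitly, as an \emph{exception}. The adversary's goal is to create many exceptions.

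To prevent this, we make some elements that match nothing behave as though they matched. These \emph{decoys} return a stored value and follow it through updates. They are far more numerous than the real matches, so an element that looks like a match probably is not one. Section~\ref{sec:basic} shows that this idea gives redundancy $O(n\log\log n)$ in the incremental setting, and degrades slowly with the number of deletions.

To reach \eqref{eq:oblivious}, we must shorten the fingerprints as the memory fills. Shortening creates new matches, and the resulting changes in the answers could give them away. In Section~\ref{sec:shrink}, we hide each event of probability at most $q^2$ behind a decoy event of probability $q$. Section~\ref{sec:det} gives the deterministic data structure.

\medskip
Let $w=\lceil\log U\rceil$. We use two simple facts in both randomized constructions.

First, the oracle consists of independent blocks $\omega_y$, one for each $y\in[U]$. We fix all other randomness, including that of the adversary, and record a \emph{history} that determines the memory and all answers. Each item of the history will be a function of the earlier items and of at most one block, whose index is determined by the earlier items. By induction, the event that the history so far equals $H$ has the form $\bigcap_y\{\omega_y\in\Omega_y(H)\}$. Hence
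\begin{equation}\label{eq:product}
\text{given $H$, the block $\omega_y$ has its original distribution conditioned on $\Omega_y(H)$.}
\end{equation}

Second, suppose that the $j$th event in a sequence has probability at most $p_j$ given the past, where $\sum_jp_j\le\mu$. By the Chernoff bound, fewer than $6\mu$ of the events occur, except with probability $2^{-6\mu}$.

\subsection{A Basic Construction}\label{sec:basic}

\begin{theorem}\label{thm:basic}
Let $U=\poly(n)$ and $n\le I\le\poly(n)$. There is a dynamic retrieval data structure with redundancy $3n\log(I/n)+O(n\log\log n)$ that any adversary making at most $I$ insertions defeats with probability at most $2^{-\Omega(n/\log n)}$.
\end{theorem}

Let $m=\lceil n/w\rceil$ and $\ell=\lceil\log(4I/m)\rceil$. For each batch number $i\le I/m$, the block $\omega_y$ contains an independent uniform \emph{slot} $s_i(y)\in[2I]$ and \emph{tag} $g_i(y)\in\{0,1\}^\ell$.

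The memory holds a buffer and an exception list, both of explicit key-value pairs, and a set of \emph{entries}. An entry consists of a batch number, a slot, a tag and a value. We say that $y$ \emph{touches} an entry of batch $i$ if the entry's slot is $s_i(y)$, and that $y$ \emph{matches} it if, in addition, its tag is $g_i(y)$. The \emph{target} of $y$ is the oldest current entry that $y$ matches. If there is none, the target is the newest current entry that $y$ touches, if any. The operations are as follows.
\begin{enumerate}
\item To insert $y$, put it in the exception list if it matches a current entry, and in the buffer otherwise.
\item When the buffer holds $m$ keys, seal it as the next batch $i$. Each of its keys $x$, in turn, is replaced by an entry with slot $s_i(x)$ and tag $g_i(x)$. If batch $i$ already has an entry with that slot, $x$ goes to the exception list instead.
\item To query, update or delete $y$, use its explicit copy if it has one, and its target otherwise. A query with neither returns zero.
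\end{enumerate}
A key that receives an entry matched no older entry when it was inserted, and older batches never gain entries. Its target is therefore its own entry, so all operations are correct.

The history records the operations, whether each inserted key matched a current entry, the pair $(s_i(x),g_i(x))$ for each key $x$ processed when batch $i$ is sealed, and the target of every element after every operation.

\begin{claim}\label{clm:basic}
Suppose that after history $H$ the adversary inserts an element $y$ that has never been an exception. Given $H$, it matches a current entry with probability at most $4\cdot2^{-\ell}$.
\end{claim}

\begin{proof}
Write $\Omega=\Omega_y(H)$. For each sealed batch $i$, define two subsets of $\Omega$. In $E_i$, the element $y$ matches a current entry of batch $i$. In $E_i'$, batch $i$ is the newest batch in which $y$ touches an entry, current or deleted. The sets $E_i'$ are disjoint.

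Suppose $E_i$ is nonempty, and take $\omega\in E_i$, with matched entry $e$. This entry has been present since batch $i$ was sealed. So $y$ has not been inserted since then, as it would have become an exception. Nor was $y$ in batch $i$ itself. In that case it would have received an entry with a slot of its own, and that entry would have been removed when $y$ was deleted. Consequently, $H$ constrains the coordinates of $\omega_y$ for batches $i,i+1,\dots$ only through the targets of $y$.

Now change $g_i(y)$ to any other tag, and change the coordinates for the later sealed batches in any way that touches none of their entries. The targets before batch $i$ was sealed are unaffected. At each later time, the target is the oldest match in a batch before $i$ if there is one, and is $e$ otherwise. This is true both before and after the change. Hence the new block lies in $\Omega$, and therefore in $E_i'$.

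Let $F$ be the projection of $E_i$ onto $s_i(y)$ and the coordinates for earlier batches. Then $\Pr[E_i]\le2^{-\ell}\Pr[F]$. At most $I$ entries are ever created, so random slots for the later batches touch none of them with probability at least $1/2$. Thus
\[
\Pr[E_i']\ge\Pr[F]\cdot(1-2^{-\ell})\cdot\tfrac12\ge\tfrac14\Pr[F].
\]
Summing over $i$ gives $\sum_i\Pr[E_i]\le4\cdot2^{-\ell}\Pr[\Omega]$, and \eqref{eq:product} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
By Claim~\ref{clm:basic}, each insertion makes a key an exception for the first time with probability at most $m/I$. The slots for batch $i$ are not read until it is sealed, so each key processed then finds its slot taken with probability at most $m/(2I)$. There are at most $I$ trials of each kind. Except with probability $2^{-\Omega(m)}$, only $O(m)$ distinct keys are ever exceptions, and the explicit keys take $O(mw)=O(n)$ bits.

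The batch-slot pairs form a set of at most $n$ elements in a universe of size at most $2I^2/m$. Encoding it takes $2n\log(I/n)+n\log w+O(n)$ bits. The tags take $n\ell\le n\log(I/n)+n\log w+O(n)$ bits, and the values take at most $nv$.
\end{proof}

\subsection{Improved Space via Shrinking Tags}\label{sec:shrink}

We now prove Theorem~\ref{thm:incremental}. Since there are no deletions, the slots of a batch can be assigned by a minimal perfect hash function.

\begin{theorem}[\cite{HT01}]\label{thm:mph}
For any set of $m$ keys from $[U]$, a function $[U]\to[m]$ that is bijective on those keys can be stored in $O(m+\log\log U)$ bits. It can be evaluated in constant time and constructed in expected time $O(m+\log\log U)$.
\end{theorem}

\paragraph{Batches and stages.}
Let $V=\min\{v,w\}$ and $s=\lfloor\log V\rfloor$, and let $D\ge16$ be the least power of two that is at least $16w/V$. Suppose that a batch begins when there is room for $r$ more keys. Its \emph{stage} is $k=\min\{s,\lfloor\log(n/r)\rfloor\}$, and it consists of the next $\min\{r,\lceil n/(2^kD)\rceil\}$ insertions. Write $k_i$ for the stage of batch $i$. Stage $k$ contains at most $n/2^k$ insertions and at most $D$ batches, each of size at most $2n/(2^kD)$.

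During stage $k$, the tags of batch $i$ have \emph{nominal length}
\[
\ell(i,k)=2k_i+4(s-k)+4\log D.
\]
Put $q(i,k)=2^{-\ell(i,k)/2}$. Since $\sum_i2^{-k_i}\le2D$,
\begin{equation}\label{eq:gamma}
\sum_i\sum_{k'\le k}q(i,k')\ \le\ \gamma_k:=\frac{3\cdot4^{k-s}}{D}\ \le\ \frac3{16}.
\end{equation}

\paragraph{Tags and exceptions.}
The block $\omega_y$ contains independent uniform bit strings $g_i(y)$ of length $\ell(i,0)$, one for each batch. \emph{Period $t$} is the time during which batch $t$ is being filled. Its keys are kept in an explicit buffer, and batches $1,\dots,t-1$ are sealed.

To seal batch $i$, we build a minimal perfect hash function $\sigma_i$ for its keys, using coins independent of the oracle. Slot $\sigma_i(x)$ stores the value of $x$, a prefix of $g_i(x)$ called its tag, and an integer called its \emph{pin}, initially $\ell(i,s)$. In period $t$, the length of the tag is the larger of the pin and $\ell(i,k_t)$. An element $y$ \emph{matches} batch $i$ if the tag in slot $\sigma_i(y)$ is a prefix of $g_i(y)$.

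Every inserted key $y$ joins the buffer. If it matches a sealed batch, we also record $y$ and its batch number in an exception list. Otherwise, for each sealed batch $i$, let $d_i(y)$ be the first position at which $g_i(y)$ differs from the tag in slot $\sigma_i(y)$. We raise the pin of that slot to $d_i(y)$ if it is smaller.

A pin is never raised above the current length of its tag. So tags do not change within a period, and can only get shorter between periods. In particular, a match persists once it appears.

\paragraph{Decoys.}
Call a pair $(t,i)$ with $i<t$ an \emph{opportunity} if $i=t-1$ or $k_t>k_{t-1}$. A match with batch $i$ can first appear in period $t$ only if $(t,i)$ is an opportunity. Write $q_{t,i}=q(i,k_t)$. Distinct opportunities give distinct pairs $(i,k_t)$, so by \eqref{eq:gamma} the numbers $q_{t,i}$ for the opportunities through stage $k$ sum to at most $\gamma_k$.

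Further independent bits of $\omega_y$ define a \emph{decoy sequence}. We set $Z_1(y)=0$. For $t\ge2$, we set $Z_t(y)=i$ with probability $q_{t,i}$ for each opportunity $(t,i)$, and $Z_t(y)=Z_{t-1}(y)$ with the remaining probability. The \emph{target} of $y$ in period $t$ is
\[
Y_t(y)=\begin{cases}\text{the oldest batch that $y$ matches}&\text{if there is one,}\\ Z_t(y)&\text{otherwise.}\end{cases}
\]
A query or update on $y$ first checks the buffer and the exception list. If $y$ is in neither, it uses slot $\sigma_i(y)$ of batch $i=Y_t(y)$. A query with target $0$ returns zero.

A sealed key that is not an exception matches its own batch, and the pins prevent it from ever matching an older one. Hence all operations are correct.

The history records the operations, the entire block of each inserted key, and, at the start of each period, the target of every element not yet inserted. The next claim is the core of the analysis.

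\begin{claim}\label{clm:hide}
Let $H$ be a history ending in period $t$, and let $y$ be an element not yet inserted. Given $H$, the probability that $y$ matches a sealed batch is at most $2\gamma_{k_t}$.
\end{claim}

\begin{proof}
Write $\gamma=\gamma_{k_t}$, and regard the functions $\sigma_i$ and all past tags as fixed by $H$. Then $\Omega_y(H)$ is the event that $Y=(Y_1(y),\dots,Y_t(y))$ equals the recorded sequence $z$. Let $J=\{j\ge2:z_j\ne z_{j-1}\}$. For each $j\in J$, the pair $(j,z_j)$ is an opportunity. Put $Q=\prod_{j\in J}q_{j,z_j}$.

Let $E$ be the event that $y$ matches no batch in period $t$, and hence none earlier. It is independent of the decoy sequence $Z$, and has probability at least $1-\sum_iq(i,k_t)^2\ge1-\gamma$. Also, $Z=z$ with probability at least $Q(1-\gamma)$: it suffices to make the required jumps at the times in $J$ and no others. Therefore
\begin{equation}\label{eq:null}
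\Pr[Y=z]\ge\Pr[E]\Pr[Z=z]\ge(1-\gamma)^2Q.
\end{equation}

Now suppose that $Y=z$ and that the first match appears in period $\tau$. Then $(\tau,z_\tau)$ is an opportunity, and three things happen:
\begin{enumerate}
\item The decoy sequence jumps to $z_j$ at each $j\in J$ with $j<\tau$.
\item In period $\tau$, the element $y$ matches batch $z_\tau$.
\item In each period $j\in J$ with $j>\tau$, it matches batch $z_j$.
\end{enumerate}
The batches in the last two items are distinct, because the target can only decrease after period $\tau$. So all of these events are independent. A match with batch $i$ in period $j$ has probability at most $q_{j,i}^2$. The joint probability is thus at most
\[
\Bigl(\prod_{j\in J,\,j<\tau}q_{j,z_j}\Bigr)\,q_{\tau,z_\tau}^2\,\Bigl(\prod_{j\in J,\,j>\tau}q_{j,z_j}^2\Bigr)\le Q\,q_{\tau,z_\tau}.
\]
Summing over $\tau$ gives $\Pr[Y=z\text{ and not }E]\le\gamma Q$. By \eqref{eq:product} and \eqref{eq:null}, the conditional probability of a match is at most $\gamma/(1-\gamma)^2\le2\gamma$.
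\end{proof}

\begin{claim}\label{clm:overheads}
Except with probability $2^{-\Omega(n/w)}$, the exception list, the pins, and the tag bits beyond the nominal lengths occupy $O(n)$ bits at all times.
\end{claim}

\begin{proof}
By Claim~\ref{clm:hide}, the bounds on the conditional probabilities of an exception sum to at most
\[
\sum_{k=0}^s\frac n{2^k}\cdot2\gamma_k\le\frac{12n}{2^sD}\le\frac{3n}{2w}.
\]
So there are $O(n/w)$ exceptions, except with probability $2^{-\Omega(n/w)}$. Each takes $O(w)$ bits.

For an inserted key $y$, let $X_y=\sum_i\max\{0,d_i(y)-\ell(i,s)\}$, with $X_y=0$ for exceptions. We store the excess of each pin over $\ell(i,s)$ in unary. The pins and the extra tag bits then take $O(n+\sum_yX_y)$ bits.

Condition on the history before $y$ is inserted, and on the event $E$ above. On $E$, the targets of $y$ equal its decoy sequence. Thus the strings $g_i(y)$ are independent, each conditioned only on not matching its current tag. In particular, $\Pr[d_i(y)>j]\le2^{-j}$ for every $j$. Using \eqref{eq:gamma},
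\[
\E\bigl[(3/2)^{X_y}\bigr]\le\prod_i\Bigl(1+\sum_{j\ge1}(3/2)^j\,2^{-\ell(i,s)-j+1}\Bigr)=\prod_i\bigl(1+6q(i,s)^2\bigr)\le e^{6(3/16)^2}<\frac54.
\]
Multiplying over the insertions and applying Markov's inequality gives $\Pr[\sum_yX_y\ge n]\le(5/6)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incremental}]
Consider any moment in stage $k$. The perfect hash functions take $O(n)$ bits by Theorem~\ref{thm:mph}. The stages of all the keys sum to at most $\sum_jjn/2^j=2n$, so the nominal tag lengths sum to at most $4(s-k)n+O(n\log D)$. The keys in the buffer take at most $2nw/(2^kD)\le\frac14n2^{s-k}$ bits.

If $k=s$, these bounds and Claim~\ref{clm:overheads} give a total of $nv+O(n\log D)$ bits. If $k<s$, the current batch began with room for $r>n/2^{k+1}$ keys, and uses at most $r/4$ of it. As $v\ge2^s$, the values occupy at most $nv-\frac38n2^{s-k}$ bits. The total is then at most
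\[
nv+n\left(4(s-k)-\tfrac18\,2^{s-k}\right)+O(n\log D)\le nv+O(n\log D).
\]
Since $\log D=O(1+\log\max\{1,(\log n)/v\})$, this proves the first statement.

If one-way functions exist, there are pseudorandom functions with $n$-bit keys, which no algorithm running in time $\poly(n)$ can distinguish from random functions with non-negligible advantage \cite{GGM86,HILL99}. We store one such key and use the function in place of the oracle. The interaction with a polynomial-time adversary can be simulated in polynomial time, cutting off the constructions of Theorem~\ref{thm:mph} at the cost of a negligible error. The simulation can detect whether the space bound is exceeded. So the probability of that event changes only negligibly.
\end{proof}

\begin{remark}
The same substitution removes the oracle from Theorem~\ref{thm:basic} for polynomial-time adversaries. Since our histories determine the memory, both constructions remain robust if the adversary can read everything except the key of the pseudorandom function.
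\end{remark}

\subsection{A Deterministic Construction}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(b)]
Let $b=\lceil\sqrt{U/n}\,\rceil$, and divide $[U]$ into at most $nb$ intervals of length at most $b$. In each interval that contains keys, exactly one key is \emph{anonymous}, meaning that only its value is stored. The other keys are stored with their offsets in the interval.

A key inserted into an empty interval becomes anonymous, and any other new key is stored with its offset. A query, update or deletion uses the record with the given offset if there is one, and the anonymous record otherwise. A query in an empty interval returns zero. When an anonymous key is deleted and other keys remain in its interval, we discard the offset of one of them. This preserves the invariant, and every operation on a key reaches its own record.

Group the intervals into at most $n$ groups of at most $b$ each. Unary codes give the number of nonempty intervals in each group, and the number of keys in each nonempty interval, in $O(n)$ bits. Each anonymous key pays $\lceil\log b\rceil$ bits to identify its interval within its group. Each other key pays $\lceil\log b\rceil$ bits for its offset. The total is at most $nv+n\log b+O(n)$.
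\end{proof}

\section{Lower Bound for Robust Dynamic Retrieval}\label{sec:lower}

Deletions let the adversary run many experiments on the same keys. It inserts about $n/2$ \emph{anchors}, whose values begin with $0$, and never changes them. It then maintains a \emph{pool} of the elements whose answers have always begun with $0$. In each round it inserts random elements of the pool with values beginning with $1$, observes which answers change, and deletes those elements again.

The data structure now faces two incompatible demands. It lacks the space to describe the new keys precisely, so it must also change the answers of many other elements of the pool. But it lacks the space to describe the anchors precisely, so it cannot shrink the pool very far without changing the answer of an anchor.

\begin{theorem}\label{thm:attack}
Let $K$ be an integer with $4\le K\le2^n$ and $nK^2\le U$. There is an adversary making $O(nK\log K)$ insertions and deletions and $O(nK^3\log K)$ queries that defeats, with probability at least $1-2^{-n}$, every data structure of size
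\begin{equation}\label{eq:budget}
M\le nv+\lfloor n/2\rfloor(\log K-14).
\end{equation}
This holds even if the data structure is told the index of each operation.
\end{theorem}

\subsection{Setting Up the Attack}

Let $a=\lceil n/2\rceil$, $m=\lfloor n/2\rfloor$ and $N=nK^2$. The adversary processes every set in increasing order, and proceeds as follows.
\begin{enumerate}
\item Choose a uniformly random set $A\subseteq[N]$ of $a$ anchors. Insert them with independent uniform values whose first bit is $0$. Set $P_0=[N]$.
\item For $j=1,2,\dots$, perform round $j$:
\begin{enumerate}
\item Choose a uniformly random set $B_j\subseteq P_{j-1}\setminus A$ of size $m$. Insert its elements with independent uniform values whose first bit is $1$.
\item Query all of $[N]$. If any key in $A\cup B_j$ receives a wrong answer, stop and win.
\item Let $P_j$ consist of the elements of $P_{j-1}$ whose answers began with $0$. Call the round \emph{slow} if $|P_{j-1}\setminus P_j|<|P_{j-1}|/K$.
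\item If the round is slow or $|P_j|<Kn$, give up. Otherwise, delete $B_j$.
\end{enumerate}
\end{enumerate}
All of these operations are legal. Write $p_j=|P_j|$. Every round begins with $A\subseteq P_{j-1}$ and $p_{j-1}\ge Kn$. A round that is not slow has $p_j\le(1-1/K)p_{j-1}$, so there are at most $\lfloor K\ln K\rfloor+1$ rounds. This gives the operation counts in Theorem~\ref{thm:attack}. It remains to show that the adversary rarely gives up.

Fix the oracle and all coins of the data structure, including those for future operations. It becomes a deterministic machine with $2^M$ states, whose transitions may depend on the index of the operation. We extend its behavior arbitrarily wherever it is undefined. All probabilities below are over the choices of the adversary.

The queries of round $j$ form a fixed sequence and occur at fixed indices. Their answers therefore depend only on $j$ and on the state $\sigma$ reached after inserting $B_j$. We denote these answers by $f_{j,\sigma}:[N]\to\{0,1\}^v$.

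\subsection{Two Counting Arguments}

The first claim shows that the pool has to shrink in every round.

\begin{claim}\label{clm:slow}
For each $j$, the probability that round $j$ takes place, has no wrong answer, and is slow is at most $2^{M-n(v-1)}(2/K)^m$.
\end{claim}

\begin{proof}
Fix a state $\sigma$, and let $f=f_{j,\sigma}$. Let $F$ be the set of elements of $P_{j-1}$ on which $f$ begins with $1$. The event in the claim can occur with state $\sigma$ only if the following conditions hold:
\begin{enumerate}
\item The values of the anchors agree with $f$.
\item Round $j$ takes place, $|F|<p_{j-1}/K$, and $B_j\subseteq F$.
\item The values of $B_j$ agree with $f$.
\end{enumerate}
Since $f$ is a fixed function, the first condition has probability at most $2^{-a(v-1)}$. Now condition on everything before round $j$. This determines the first condition, the pool $P_{j-1}$, and the set $F$. If round $j$ takes place and $|F|<p_{j-1}/K$, then
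\[
\Pr[B_j\subseteq F]\le\left(\frac{|F|}{p_{j-1}-a}\right)^m\le\left(\frac2K\right)^m.
\]
Given $B_j$, the third condition has probability at most $2^{-m(v-1)}$. Multiply these bounds and sum over the $2^M$ states.
\end{proof}

The second claim shows that the pool cannot become small. The state in the first round already has to hold $n$ values, which limits what it can say about $A$. There is one complication: the sets $B_j$ avoid $A$, so later rounds keep leaking information about it. We bound this leak by comparison with an experiment that ignores $A$.

\begin{claim}\label{clm:small}
The probability that the adversary gives up with no slow round is at most $2^{M-n(v-1)}(e/K)^a$.
\end{claim}

\begin{proof}
Consider such an execution, ending in round $j$. Let $\sigma$ be the state after inserting $B_1$. Its \emph{continuation} $c$ consists of the sets $B_1,\dots,B_j$ and the values given to $B_2,\dots,B_j$. The pair $(\sigma,c)$ determines all subsequent operations and answers, and hence all the pools, without reference to $A$.

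For each $\sigma$, define a distribution $Q_\sigma$ on continuations by the following experiment. Choose $B_1$ uniformly among the $m$-subsets of $[N]$, and run the attack from state $\sigma$, beginning with the queries of round $1$. In later rounds choose $B_i$ uniformly among \emph{all} $m$-subsets of $P_{i-1}$. Do not check for wrong answers, but stop at a slow round or when the pool has fewer than $Kn$ elements. For the continuation above,
\[
Q_\sigma(c)=2^{-(j-1)m(v-1)}\prod_{i=1}^j\binom{p_{i-1}}m^{-1}.
\]

In the real execution there are no wrong answers, so the values of $A\cup B_1$ are given by $f_{1,\sigma}$. The triple $(\sigma,c,A)$ therefore determines the whole execution. Since $A$ lies in every pool, the probability of this execution is
\begin{equation}\label{eq:execution}
\binom Na^{-1}2^{-n(v-1)}\,Q_\sigma(c)\,\prod_{i=1}^j\frac{\binom{p_{i-1}}m}{\binom{p_{i-1}-a}m}.
\end{equation}
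For any $p\ge2n$, we have
\[
\frac{\binom pm}{\binom{p-a}m}\le\left(1+\frac a{p-n}\right)^m\le e^{an/p}.
\]
No round is slow and $p_{j-1}\ge Kn$, so
\[
\sum_{i=1}^j\frac1{p_{i-1}}\le\frac1{Kn}\sum_{h\ge0}\left(1-\frac1K\right)^h=\frac1n.
\]
Hence the product in \eqref{eq:execution} is at most $e^a$.

Given $(\sigma,c)$, the set $A$ must lie in $P_j$, where $p_j<Kn=N/K$. This leaves at most $\binom{p_j}a\le K^{-a}\binom Na$ choices. Summing \eqref{eq:execution} over $A$, then over $c$ using $\sum_cQ_\sigma(c)\le1$, and finally over $\sigma$ proves the claim.
\end{proof}

\subsection{Final Statements}

\begin{proof}[Proof of Theorem~\ref{thm:attack}]
As $K\ge4$ and $a\ge m\ge n/3$, the bound \eqref{eq:budget} makes each probability in Claims~\ref{clm:slow} and~\ref{clm:small} at most
\[
2^{M-n(v-1)}(4/K)^m\le2^{n-12m}\le2^{-3n}.
\]
So the adversary gives up with probability at most $(K\ln K+2)2^{-3n}\le2^{-n}$. This holds for every fixed choice of the data structure's randomness, and hence on average.
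\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(a)]
Apply Theorem~\ref{thm:attack} with $K=\lfloor\sqrt{U/n}\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $x=\min\{d,U\}/n$, so that $x\ge\log n$. An adversary with at most $d$ deletions makes at most $n+d$ insertions. The upper bound $O(n\log x)$ follows from Theorem~\ref{thm:basic} when $d\le U$, and from Theorem~\ref{thm:dynamic}(b) when $d>U$.

For the lower bound, take $K=\lfloor x^{1/4}\rfloor$. Then $nK^2\le U$, and the attack makes $O(nK^3\log K)\le d$ operations in total. It forces redundancy greater than $\lfloor n/2\rfloor(\log K-14)=\Omega(n\log x)$.
\end{proof}

We record two further consequences, both for $16n\le U\le2^n$. A \emph{dynamic perfect hash function} gives the current keys distinct codes, each unchanged until its key is deleted, and may return any code for a non-key.

\begin{corollary}
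A dynamic perfect hash function with range $O(n)$ that is robust against adversaries making $\poly(U)$ operations needs $\frac14n\log(U/n)-O(n)$ bits.
\end{corollary}

\begin{proof}
Adding an array of $O(n)$ bits, indexed by the codes, gives a robust dynamic retrieval data structure with $v=1$.
\end{proof}

The second shows that, for $v=o(\log n)$ and $U=n^{1+\Theta(1)}$, randomness is necessary in Theorem~\ref{thm:incremental}.

\begin{corollary}
A deterministic incremental retrieval data structure needs $\frac18n\log(U/n)-O(n)$ bits.
\end{corollary}

\begin{proof}
The attack uses deletions only to return to the set $A$. Save a copy of the memory after $A$ is inserted, and restore it at the start of each round. This uses twice the space and is never defeated, so Theorem~\ref{thm:attack} with $K=\lfloor\sqrt{U/n}\rfloor$ gives the bound.
\end{proof}

\section{Open Questions}

Three questions remain.

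\paragraph{The leading constant.}
By Theorem~\ref{thm:dynamic}, robust dynamic retrieval pays between a quarter and a half of the cost of storing the keys. What is the exact fraction, and can a robust randomized data structure do better than a deterministic one?

\paragraph{The need for cryptography.}
Theorem~\ref{thm:incremental} uses a random oracle or a one-way function. For robust Bloom filters against polynomial-time adversaries, one-way functions are necessary \cite{NY19}. We do not know whether the same holds for incremental retrieval when all secret bits count toward the space.

\paragraph{Constant-time operations.}
Our incremental data structure examines every sealed batch on each query. Can its space bound and robustness be combined with the constant-time operations that are available for non-adaptive inputs \cite{KPXZZ25}?

\end{document}
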